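\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,hyperref,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ques}{Question}
\newcommand*{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\aut}{aut}

\title{The optimal exponent of the maximum degree\\ in counting induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Patel and Regts showed that the induced copies of an $m$-vertex graph in an $n$-vertex graph of maximum degree $\Delta$ can be counted in time $2^{O(m)}\Delta^{2m}n$. We improve this to $O((24\Delta)^{0.791m}n)$. We also show, without any complexity hypothesis, that the infimum of the exponents $\theta$ for which time $2^{O(m)}\Delta^{\theta m}n^{O(1)}$ suffices equals the exponent $\gamma$ of counting cliques in general graphs. For large $m$, every exponent above $\max\{\gamma,1/2\}$ is achieved in time linear in $n$.

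\medskip
\noindent{\footnotesize Keywords: induced subgraph, counting, maximum degree, clique, fine-grained reduction.}
\end{abstract}

\section{Introduction}
Let $G$ be a graph with $n$ vertices and maximum degree at most $\Delta$, where $\Delta\ge1$, and let $H$ be a graph with $m$ vertices. We study the time needed to compute $\ind(H,G)$, the number of sets $S\subseteq V(G)$ with $G[S]\cong H$. Such numbers occur as coefficients of partition functions, and computing them is the main cost of the approximation algorithms in \cite{PR17}.

For fixed $m$ and unrestricted degrees, the method of Ne\v{s}et\v{r}il and Poljak \cite{NP} takes time $n^{\omega m/3+O(1)}$, where $\omega$ is the exponent of matrix multiplication. For fixed $\Delta$, Curticapean, Dell, Fomin, Goldberg and Lapinskas \cite{CDFGL} obtained time $m^{O(m)}n$. Patel and Regts \cite{PR} made the dependence on $m$ single exponential. Their bound is
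\begin{equation}\label{eq:PR}
\tilde O\big(n(4\Delta)^{2m}+2^{10m}\big),
\end{equation}
where $\tilde O$ hides factors polynomial in $m$. We know of no later improvement of the exponent $2m$ that covers all $H$ and $\Delta$.

More is known for special patterns. The copies of a connected $H$ can be listed in time $\tilde O(n\Delta^{m-1})$, and for edgeless $H$ a recursion of Bencs and Regts \cite{BR} gives $\tilde O(n\Delta^{m+1})$. Bj\"orklund, Husfeldt, Kaski and Koivisto \cite{BHKK} count copies that need not be induced with exponent about $m/2$, provided that $H$ is connected and has a small separator dividing it into two connected halves.

We show that the exponent of $\Delta$ is governed by cliques. Let $\gamma$ be the infimum of the numbers $\beta$ such that, for some $q\ge3$, the $q$-cliques of any $N$-vertex graph can be counted from its adjacency matrix in time $O(N^{\beta q})$. Triangle counting shows that $\gamma\le\omega/3$. All algorithms in this paper are deterministic and run on a word RAM whose words hold a vertex name or a memory address. The graph $G$ is given by adjacency lists.

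\begin{theorem}\label{thm:main}
Fix $\theta>0$.
\begin{itemize}
\item[(i)] If $\theta>\max\{\gamma,1/2\}$, there is an $m_0$ such that, for all $G$ and all $H$ with $m\ge m_0$, one can compute $\ind(H,G)$ in time $O(n\,7^m(\Delta+1)^{\theta m})$.
\item[(ii)] If $\theta>\gamma$, there is a $\kappa$ such that, for all $G$ and $H$, one can compute $\ind(H,G)$ in time $O(n^\kappa\,7^m(\Delta+1)^{\theta m})$.
\item[(iii)] If $\theta<\gamma$, no algorithm computes $\ind(H,G)$ for all $G$ and $H$ in time $f(m)\,n^\kappa(\Delta+1)^{\theta m}$, whatever the function $f$ and the constant $\kappa$.
\end{itemize}
In (i) and (ii), all constants depend only on $\theta$.
\end{theorem}

For the exponents supplied by matrix multiplication, the restriction $m\ge m_0$ can be dropped.

\begin{theorem}\label{thm:explicit}
For every fixed $\theta>\omega/3$ and all $G$ and $H$, one can compute $\ind(H,G)$ in time $O(n\,7^m(\Delta+1)^{\theta m})$. In particular, time $O(n(24\Delta)^{0.791m})$ suffices.
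\end{theorem}

\begin{rem}
The last bound uses $\omega<2.372$ \cite{ADV}. It is smaller than \eqref{eq:PR} for every $\Delta\ge1$, because $24^{0.791}<16$. The bound $\omega\le9/4$ of the preprint \cite{OAI} allows every $\theta>3/4$.
\end{rem}

Patel and Regts based their optimality claim on the exponential time hypothesis. Refutations of that hypothesis, even in its counting form, and of the $k$-clique hypothesis have recently been announced \cite{ETH,VZ}. Theorem~\ref{thm:main} depends on neither the hypotheses nor their refutations: it converts any clique counting algorithm into an algorithm for all patterns.

Parts (ii) and (iii) determine the optimal exponent when a polynomial dependence on $n$ is allowed. For linear dependence we determine it only if $\gamma\ge1/2$. Otherwise we place it between $\gamma$ and $1/2$, which leaves the following question.

\begin{ques}\label{q}
Suppose that $\gamma<1/2$. Does the conclusion of Theorem~\ref{thm:main}(i) hold for some $\theta<1/2$?
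\end{ques}

\noindent{\bf Organization.} In Section~\ref{sec:systems} we reduce the computation of $\ind(H,G)$ to counting the solutions of sparse constraint systems with boundedly many variables. In Section~\ref{sec:main} we show that, once a few variables are fixed, such a system separates into a clique counting problem and parts that can be handled by meeting in the middle. This proves Theorem~\ref{thm:main}. Section~\ref{sec:small} treats small patterns and proves Theorem~\ref{thm:explicit}.

\section{From induced copies to sparse systems}\label{sec:systems}
We put $d=\Delta+1$, and we may assume $m,d\le n$. Two vertices \emph{touch} if they are equal or adjacent. For a vertex set $S$, let $N(S)$ be the set of vertices outside $S$ with a neighbour in $S$, and let $N[S]=S\cup N(S)$. A set is \emph{connected} if it is empty or induces a connected graph. All integers below have $m^{O(1)}\log n$ bits. We count arithmetic at unit cost, since our estimates have room for a factor polynomial in $m$.

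\begin{df}
A \emph{system} consists of a connected graph $F$, whose vertices are called \emph{variables}, a finite set $X_a$ and an integer $D_a\ge2$ for each variable $a$, and a set of \emph{compatible} pairs in $X_a\times X_b$ for each edge $ab$. We require that $|X_a|\le nD_a$ and that, for each neighbour $b$ of $a$, every element of $X_b$ is compatible with at most $D_a$ elements of $X_a$. These are given in a sorted list. A \emph{solution} is an element of $\prod_aX_a$ that is compatible on every edge. We write $D=\max_aD_a$ and $\Pi=\prod_aD_a$.
\end{df}

The aim of this section is the following reduction.

\begin{theorem}\label{thm:reduction}
Fix an integer $k\ge1$, and put $D_*=m^2d^{2m/k+2}$ and $\Pi_*=m^{2k}d^{m+k}$. Then $\ind(H,G)$ can be computed from the numbers of solutions of $(27/4)^m2^{o(m)}$ systems, each with at most $k$ variables, $D\le D_*$ and $\Pi\le\Pi_*$. Constructing the systems and combining the answers takes time $(27/4)^m2^{o(m)}nD_*^3$.
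\end{theorem}

\subsection{Towers}
Write $H=\rho_1H_1\cup\dots\cup\rho_rH_r$, where the $H_i$ are connected and pairwise non-isomorphic and $\rho_i\ge1$. We take their vertex sets to be disjoint and linearly ordered. Let $\Lambda=\{\mu\in\Z^r:0\le\mu\le\rho\}$ and $|\mu|=\sum_i\mu_i$.

\begin{lemma}\label{lem:types}
We have $|\Lambda|=2^{o(m)}$. The $H_i$, the $\rho_i$ and the numbers $\aut(H_i)$ of automorphisms can be found in time $2^{o(m)}$.
\end{lemma}
\begin{proof}
Fix $t$. Only $O_t(1)$ of the $H_i$ have fewer than $t$ vertices, and the other $\rho_i$ sum to at most $m/t$. Hence $|\Lambda|=\prod_i(\rho_i+1)\le(m+1)^{O_t(1)}2^{m/t}$ for every $t$. Isomorphism of $N$-vertex graphs can be tested in time $\exp(N^{1/2+o(1)})$ \cite{BL}, also in the presence of vertex colours. Automorphisms can be counted with polynomially many such tests, by fixing one vertex at a time and finding its orbit \cite{Ma}.
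\end{proof}

Call $S\subseteq V(G)$ \emph{admissible of type $\mu$} if $G[S]\cong\mu_1H_1\cup\dots\cup\mu_rH_r$. Let $z_\mu$ be the number of such sets, so that $z_0=1$ and $z_\rho=\ind(H,G)$. A \emph{tower} is a finite sequence $(S_0,S_1,\dots)$ of nonempty admissible sets such that $S_0$ is connected and, for $\ell\ge1$, every component of $G[S_\ell]$ meets $N[S_{\ell-1}]$. Its type is the sum of the types of its terms. Let $t_\mu$ be the number of towers of type $\mu$.

Towers are the pyramids of the theory of heaps \cite{CF,Vi}, and the next lemma is a standard identity of that theory. It plays the role that the Newton identities play in \cite{PR}, from which we also take the generating polynomial.

\begin{lemma}\label{lem:newton}
For every $\nu\in\Z_{\ge0}^r$,
\[
|\nu|\,z_\nu=\sum_{0\ne\mu\le\nu}(-1)^{|\mu|-1}\,t_\mu\,z_{\nu-\mu}.
\]
\end{lemma}
\begin{proof}
For $S$ of type $\mu$ write $x^S=x^\mu=\prod_ix_i^{\mu_i}$, and let $Z(G)=\sum_Sx^S$, summed over all admissible sets. For $U\subseteq V(G)$ we have
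\begin{equation}\label{eq:sieve}
Z(G-U)=\sum_S(-x)^S\,Z(G-N[S]),
\end{equation}
where $S$ runs over the admissible sets all of whose components meet $U$, including $S=\emptyset$. Indeed, the right side counts an admissible set $S'$ once for each family of its components that meet $U$, with sign given by the parity of the family. These terms cancel unless $S'\cap U=\emptyset$.

Marking one component of an admissible set gives
\[
\sum_\nu|\nu|z_\nu x^\nu=\sum_{S_0}x^{S_0}Z(G-N[S_0]),
\]
where $S_0$ is nonempty, connected and admissible. Apply \eqref{eq:sieve} with $U=N[S_0]$. The empty set contributes $Z(G)$, and to the term of each nonempty $S_1$ we apply \eqref{eq:sieve} again with $U=N[S_1]$, and so on. Each step raises the degree, so we obtain the identity of formal power series
\[
\sum_\nu|\nu|z_\nu x^\nu=Z(G)\sum_{\mu\ne0}(-1)^{|\mu|-1}t_\mu x^\mu.\qedhere
\]
\end{proof}

\subsection{Recording a tower on a tree}
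We next give each tower a canonical spanning tree, in the spirit of Penrose \cite{Pe}. There will be only exponentially many possible trees, and being canonical will amount to conditions on pairs of nodes.

A \emph{shape} is a rooted tree in which each node has an ordered list of \emph{inner} children, followed by an ordered list of \emph{outer} children. We order its nodes by preorder. A shape with $s$ nodes is determined by the sequence of its $2s$ list lengths, which sum to $s-1$. So there are at most $\binom{3s-2}{s-1}\le(27/4)^s$ such shapes, and we can list them by running through these sequences.

Deleting the edges from nodes to their outer children splits a shape into ordered rooted trees, called \emph{blocks}. The \emph{level} of a node is the number of deleted edges on its path to the root. If a block $B$ does not contain the root, its \emph{anchor} $\alpha(B)$ is the parent of its top node.

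Fix a linear order on $V(G)$. For every $i$ and every $u\in V(H_i)$, fix a spanning tree $T_u$ of $H_i$, rooted at $u$ and with ordered children.

\begin{df}
A \emph{record} of shape $T$ assigns a vertex $v_j\in V(G)$ to each node $j$, and an \emph{entry} $u_B\in\bigcup_iV(H_i)$ to each block $B$, subject to the following conditions.
\begin{itemize}
\item[(R1)] Each block $B$ is isomorphic to $T_{u_B}$ as an ordered rooted tree. The isomorphism is unique and gives each node of $B$ a \emph{label} in the corresponding $H_i$. For distinct $j,j'\in B$, the vertices $v_j,v_{j'}$ are adjacent if the labels are adjacent in $H_i$, and otherwise they do not touch.
\item[(R2)] The entry of the root block is its least label. For any other block $B$, some $j\in B$ has $v_j$ touching $v_{\alpha(B)}$, and $u_B$ is the least label of such a node.
\item[(R3)] If $j,j'$ lie in different blocks on the same level, then $v_j,v_{j'}$ do not touch.
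\item[(R4)] If $j'\in B$, and $j$ lies on the level of $\alpha(B)$ and precedes $\alpha(B)$, then $v_j,v_{j'}$ do not touch.
\item[(R5)] If $j,j'$ are outer children of one node and $j$ precedes $j'$, then $v_j<v_{j'}$.
\end{itemize}
The record has type $\mu$ if, for each $i$, exactly $\mu_i$ blocks have their entry in $H_i$.
\end{df}

\begin{lemma}\label{lem:records}
The number of records of type $\mu$, over all shapes, is $t_\mu\prod_i\aut(H_i)^{\mu_i}$.
\end{lemma}
\begin{proof}
This product counts \emph{labelled} towers, in which each component of each $G[S_\ell]$ comes with an isomorphism from the appropriate $H_i$. Given a record, let $S_\ell$ be the image of level $\ell$. By (R1) and (R3), the blocks on this level correspond exactly to the components of $G[S_\ell]$, and the labels provide the isomorphisms. By (R2) we obtain a labelled tower.

Conversely, we build the unique record of a labelled tower level by level. The root block is forced by (R1) and (R2). Suppose that the levels up to $\ell$ have been built. The relative order of their nodes is unaffected by later levels. For each component $C$ of $G[S_{\ell+1}]$, conditions (R2) and (R4) force the anchor to be the first node on level $\ell$ whose image touches a vertex of $C$. Such a node exists by the definition of a tower. Then (R2) determines the entry, (R1) determines the block and its images, and (R5) determines the order of the blocks with a common anchor. The result satisfies all five conditions.
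\end{proof}

We will cut trees into pieces using the following well-known fact. The \emph{top} of a subtree is its node nearest to the root.

\begin{lemma}\label{lem:cut}
Let $k,p$ be positive integers. A rooted tree with at most $kp$ nodes is the union of at most $k$ edge-disjoint subtrees, each with at most $2p$ nodes. A node lying in two of them is the top of at least one.
\end{lemma}
\begin{proof}
While at least $p$ edges remain, take a deepest node with at least $p$ edges below it. Each branch at this node has at most $p$ edges, so some of the branches together have between $p$ and $2p-1$ edges. Split these off as one subtree. This happens at most $k-1$ times, and the remainder is the last subtree. The final statement holds because only one subtree contains the edge from a node to its parent.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction}}
By Lemmas~\ref{lem:types}--\ref{lem:records}, it suffices to count the records of one type $\mu\in\Lambda$ and one shape $T$ with at most $m$ nodes, using $2^{o(m)}$ systems.

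Apply Lemma~\ref{lem:cut} to $T$ with $p=\lceil m/k\rceil$. We obtain at most $k$ \emph{pieces} $P_a$, whose orders $s_a$ satisfy $s_a\le2m/k+2$ and $\sum_as_a\le m+k$. Put $D_a=m^2d^{s_a}$, so that $D\le D_*$ and $\Pi\le\Pi_*$.

Let $Y_a$ be the set of maps $V(P_a)\to V(G)$ that send the ends of each edge to touching vertices. Every record restricts to such a map, and $|Y_a|\le nd^{s_a-1}$. Call two maps \emph{close} if a vertex in the image of one touches a vertex in the image of the other. Once the image of one node is prescribed, at most $d^{s_a-1}$ maps of $Y_a$ remain. Hence each map in $Y_b$ is close to at most
\begin{equation}\label{eq:close}
s_b\cdot d\cdot s_a\cdot d^{s_a-1}\le D_a
\end{equation}
maps in $Y_a$.

\medskip\noindent\emph{Step 1: summing over the entries.}
Call a block \emph{split} if one of its nodes lies in two pieces. There are at most $k$ split blocks. Every other block lies in a unique piece, and this piece also contains its anchor, if it has one.

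We branch over the entries of the split blocks, keeping only entries that give the correct tree and, for the root block, the least label. We also branch over the total type $\mu^a\in\Lambda$ of the unsplit blocks in each piece $P_a$, keeping the choices whose overall type is $\mu$. This makes at most $m^k|\Lambda|^k=2^{o(m)}$ cases.

For $y\in Y_a$, let $g_a(y)$ be the number of ways to choose entries of total type $\mu^a$ for the unsplit blocks in $P_a$ so that these blocks satisfy (R1) and (R2). The conditions for different blocks are independent. So $g_a(y)$ is the coefficient of $x^{\mu^a}$ in a product of linear forms, one for each block, and can be computed in time $2^{o(m)}\log d$. The number of records in the current case is $\sum\prod_ag_a(y_a)$, summed over the tuples $(y_a)\in\prod_aY_a$ such that
\begin{itemize}
\item[$(*)$] the $y_a$ agree on common nodes, and their union satisfies (R3)--(R5), as well as (R1) and (R2) for the split blocks.
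\end{itemize}
Since $g_a(y)\le m^m<2^{m^2}$, we can expand each $g_a$ in binary and multiply out. This leaves at most $m^{2k}$ problems of the following kind: given sets $X_a\subseteq Y_a$, count the tuples in $\prod_aX_a$ that satisfy $(*)$.

\medskip\noindent\emph{Step 2: conditions on pairs of pieces.}
The labels in the split blocks are now fixed. So, apart from agreement, $(*)$ is a conjunction of conditions on two nodes. Each asks that the images be adjacent, touch, not touch, or, for two siblings, be in a given order.

Let the \emph{home} of a node be the piece containing the edge to its parent; for the root choose any piece containing it. We read the image of each node from its home. Conditions on two nodes with the same home $P_a$ are enforced by deleting elements of $X_a$. The other conditions, together with agreement, give a function $f_{ab}\colon X_a\times X_b\to\{0,1\}$ for each pair $a<b$. We must compute
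\begin{equation}\label{eq:pairs}
\sum_{(y_a)}\ \prod_{a<b}f_{ab}(y_a,y_b).
\end{equation}

\medskip\noindent\emph{Step 3: making the conditions sparse.}
Join $a$ and $b$ in a graph $F_0$ if $P_a$ and $P_b$ share a node, or if a condition in $f_{ab}$ asks two vertices to be adjacent or to touch. Then $F_0$ is connected, because $T$ is. If $ab\in E(F_0)$, then $f_{ab}$ vanishes on pairs that are not close. If $ab\notin E(F_0)$, then $f_{ab}$ contains no order condition, since the homes of two siblings share their parent. Thus it only forbids touching, and $1-f_{ab}$ vanishes on pairs that are not close.

In \eqref{eq:pairs}, write $f_{ab}=1-(1-f_{ab})$ for each non-edge of $F_0$ and expand. We get a signed sum of at most $2^{k^2}$ terms, one for each graph $F\supseteq F_0$ on the same vertex set. By \eqref{eq:close}, each term is the number of solutions of a system on $F$.

To construct the systems, index a map in $Y_a$ by the image of the top of $P_a$ and one number in $\{0,\dots,\Delta\}$ for each edge. For each map in $X_b$, generate the close maps as in \eqref{eq:close}, test them, and sort those that are compatible. This takes time $2^{o(m)}nD_*^2\log D_*$, as required. \qed

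\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
The usual reduction of a system to clique counting divides the variables into $q$ groups and lists the assignments of each group \cite{NP,Wi}. In our setting each group costs at least a factor $n$. To pay this factor only once, we will attach all groups to one small connected set of variables. This is not always possible, as a long cycle shows, but the variables left over can be dealt with by meeting in the middle, an idea also used in \cite{BHKK}.

We begin with a standard fact on balanced connected partitions; compare \cite{Ch}.

\begin{lemma}\label{lem:balance}
Let $\Gamma$ be a connected graph with positive vertex weights of total $W$. There are a vertex $c$ and a partition of $V(\Gamma)\setminus\{c\}$ into possibly empty sets $A_1,\dots,A_t$, with $t\ge2$, such that each $A_i$ has weight at most $W/2$, each $A_i\cup\{c\}$ is connected, and every edge between two different parts joins $A_1$ to $A_2$.
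\end{lemma}
\begin{proof}
Let $A_1$ be inclusion-maximal among the connected sets of weight at most $W/2$ with connected complement. If $A_1$ is empty, choose any $c$. Otherwise take a minimal subtree of $\Gamma-A_1$ containing $N(A_1)$, and let $c$ be a leaf or its only vertex. Then $c\in N(A_1)$, and $N(A_1)\setminus\{c\}$ meets at most one component of $\Gamma-A_1-c$.

Let $A_2,\dots,A_t$ be the components of $\Gamma-A_1-c$, starting with that component if there is one, and padded with an empty set if necessary. Suppose that one of them had weight above $W/2$. Its complement would be connected, have weight below $W/2$, and properly contain $A_1$. This contradicts the choice of $A_1$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:structure}
Let $q\ge1$ and $k\ge2$. Let $F$ be a connected graph with at most $k$ vertices and with vertex weights $w$ in $(0,1]$ of total $W$. There are a set $\Sigma\subseteq V(F)$ and a partition of $V(F)$ into a nonempty set $K$ and possibly empty sets $C_1,\dots,C_q,A_1,\dots,A_t$, with $t\ge2$, such that:
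\begin{itemize}
\item[(a)] the sets $K$, $K\cup C_i$ and $K\cup A_i$ are connected;
\item[(b)] $|K|+|\Sigma|=O(k/\log k)$, $\ w(C_i)\le W/q+O(\sqrt k)$ and $w(A_i)\le W/2$;
\item[(c)] an edge between two different parts other than $K$ either joins two of the $C_i$, or joins $A_1$ to $A_2$ and has an end in $\Sigma$.
\end{itemize}
The implied constants are absolute.
\end{lemma}
\begin{proof}
We may assume that $k$ is large, since otherwise $K=V(F)$ works.

First we partition $V(F)$ into \emph{cells} by ball growing \cite{Aw}. Choose a centre in the graph that remains, and let $B_j$ be the ball of radius $j$ around it in that graph. Take the least $j\ge1$ with $|B_j|\le(1+1/\ln k)|B_{j-1}|$. Remove $B_j$ as a cell, add $B_j\setminus B_{j-1}$ to $\Sigma$, and repeat. Then $|\Sigma|\le k/\ln k$, and every edge between two cells has an end in $\Sigma$. Since $(1+1/\ln k)^{j-1}\le k$, the radii of the cells are bounded by some $R_0=O(\log^2k)$.

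Contract each cell to one vertex carrying its weight, and apply Lemma~\ref{lem:balance}. We obtain a cell $c$, with centre $x$ say, and unions of cells $A_1',\dots,A_t'$.

Let $L_j$ be the set of vertices at distance exactly $j$ from $x$ in $F$. We have $\sum_j|L_j|\le k$, whereas the sum of $1/j$ over $R_0<j\le k^{1/3}$ is $\Omega(\log k)$. Hence some integer $R$ in this range satisfies
\[
R\,|L_R|=O(k/\log k).
\]
By Lemma~\ref{lem:cut}, a rooted spanning tree of $F$ is the union of at most $\lceil\sqrt k\rceil$ pieces with at most $2\lceil\sqrt k\rceil$ vertices each. Let $K$ consist of $x$, a shortest path from $x$ to each vertex of $L_R$, and a shortest path from $x$ to each top of a piece that is within distance $R$ of $x$. Then $K$ is connected and
\[
|K|\le1+R|L_R|+R\lceil\sqrt k\rceil=O(k/\log k).
\]
Let $C$ be the set of vertices outside $K$ at distance less than $R$ from $x$, and let $A$ be the set of vertices at distance more than $R$. The sets $K,C,A$ partition $V(F)$, and no edge joins $C$ to $A$.

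No top of a piece lies in $C$, so the sets $V(P)\cap C$, over all pieces $P$, partition $C$. Walk inside $P$ from a vertex of $V(P)\cap C$ to the top of $P$. The first vertex outside $C$ lies in $K$, so $K\cup(V(P)\cap C)$ is connected. Form $C_1,\dots,C_q$ by adding the sets $V(P)\cap C$ one at a time to a currently lightest group. Then $w(C_i)\le W/q+2\lceil\sqrt k\rceil$.

Finally put $A_i=A_i'\cap A$. These sets partition $A$, because $R>R_0$ implies $c\cap A=\emptyset$. Walk inside the connected set $A_i'\cup c$ from a vertex of $A_i$ to $x$. The first vertex outside $A$ lies in $L_R\subseteq K$, so $K\cup A_i$ is connected. The weight bound and the statement about edges between the $A_i$ are inherited from the $A_i'$.
\end{proof}

\begin{proposition}\label{pr:systems}
Suppose that $q$-cliques in $N$-vertex graphs can be counted in time $O(N^{\beta q})$, where $q\ge3$. For every fixed $k\ge2$, the solutions of a system with at most $k$ variables can be counted
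\begin{itemize}
\item[(i)] in time $O(n\,\Pi^{\max\{\beta,1/2\}}D^{\lambda k/\log k})$, where $\lambda$ depends only on $\beta$ and $q$;
\item[(ii)] in time $O(n^{\beta qk}\,\Pi^\beta D^{\beta q+1})$.
\end{itemize}
\end{proposition}
\begin{proof}
Note that $\beta q\ge2$, since on a complete graph a clique counting algorithm must inspect every pair of vertices.

(i) Apply Lemma~\ref{lem:structure} with $w(a)=\log D_a/\log D$, so that $D^W=\Pi$. As $k$ is fixed, the partition can be found by exhaustive search. By following a spanning tree of $F[K]$, we list the at most $nD^{|K|}$ compatible assignments to $K$. Fix one of them.

If $Y$ is disjoint from $K$ and $K\cup Y$ is connected, we can list the compatible extensions to $Y$ in time $O(D^{w(Y)}\log D)$. To do so, add the variables in an order in which each has an earlier neighbour, take the candidates from the list of that neighbour's value, and check the other edges by binary search.

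By (c), the number of solutions extending the fixed assignment is the product of the numbers of extensions to $C_1\cup\dots\cup C_q$, to $A_1\cup A_2$, and to each $A_i$ with $i\ge3$. The last of these are found by listing, in time $O(\Pi^{1/2}\log D)$.

For $C_1\cup\dots\cup C_q$, form a $q$-partite graph whose $i$th class consists of the extensions to $C_i$. Two extensions in different classes are adjacent if they are compatible with each other. This graph has at most $q\Pi^{1/q}D^{O(\sqrt k)}$ vertices, and its $q$-cliques are the extensions we want. Building it and counting them takes time $O(\Pi^\beta D^{O(\beta q\sqrt k)})$.

For $A_1\cup A_2$, put
\[
A_1^+=A_1\cup(N(A_1)\cap A_2\cap\Sigma),\qquad A_2^+=A_2\cup(N(A_2)\cap A_1\cap\Sigma).
\]
Both sets $K\cup A_i^+$ are connected, and by (c) every edge inside $A_1\cup A_2$ lies inside $A_1^+$ or inside $A_2^+$. So an extension to $A_1\cup A_2$ is a pair of extensions, to $A_1^+$ and to $A_2^+$, that agree on $A_1^+\cap A_2^+$. Each of the two lists has length at most $\Pi^{1/2}D^{|\Sigma|}$. We sort both by their values on the intersection and add up the products of the multiplicities. Summing over the assignments to $K$ and using (b) gives the bound.

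(ii) Distribute the variables greedily over $q$ groups, so that the product of the $D_a$ in each group is at most $\Pi^{1/q}D$. Each group has at most $n^k\Pi^{1/q}D$ assignments. Keep the compatible ones and count the cliques of the resulting $q$-partite graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Choose $q$ and $\beta$ as in Proposition~\ref{pr:systems}, with $1/2\le\beta<\theta$. By Theorem~\ref{thm:reduction} and Proposition~\ref{pr:systems}(i), for each fixed $k$ the total time is at most
\[
(27/4)^m2^{o(m)}\,n\,\Pi_*^\beta D_*^{\lambda k/\log k+3}
=O\big(n\,7^m\,d^{(\beta+2\lambda/\log k+6/k)m+O_k(1)}\big).
\]
Choose $k$ with $\beta+2\lambda/\log k+6/k<\theta$, and then $m_0$ large enough to absorb the term $O_k(1)$.

(ii) Choose $q$ and $\beta<\theta$ as in Proposition~\ref{pr:systems}, and use part (ii) of that proposition. The total time is $O(n^{\beta qk}\,7^m\,d^{(\beta+2(\beta q+3)/k)m+O_k(1)})$. Take $k$ large, and absorb $d^{O_k(1)}$ into the power of $n$.

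(iii) Run such an algorithm with $H=K_m$ and $\Delta=n-1$. For each fixed $m\ge3$ it counts $m$-cliques in time $O(n^2+n^{\kappa+\theta m})$. Letting $m$ grow gives $\gamma\le\theta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:explicit}}\label{sec:small}
It remains to deal with patterns of bounded size. The natural way to count copies of $K_m$ is to apply the Ne\v{s}et\v{r}il--Poljak algorithm in the neighbourhood of each vertex. We show that the resulting bound holds for every pattern.

\begin{proposition}\label{pr:small}
Fix $\varepsilon>0$ and $m=3h+i+1$, where $h\ge0$ and $i\in\{0,1,2\}$. For every $m$-vertex graph $H$, one can compute $\ind(H,G)$ in time $O(nd^{\omega h+i+\varepsilon})$.
\end{proposition}

We need a form of the Gy\H{o}ri--Lov\'asz theorem \cite{Gy,Lo77} without a connectivity assumption. The proof is Gy\H{o}ri's, in the presentation of Hoyer and Thomas \cite{HT}; we include it because the statement differs.

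\begin{lemma}\label{lem:gyori}
Let $x$ be a vertex of a graph $F$, and let $h_1,h_2,h_3$ be nonnegative integers with sum $|V(F)|-1$. Then $V(F)\setminus\{x\}$ has a partition into possibly empty sets $V_1,V_2,V_3,Y$ such that $|V_j|\le h_j$, each $V_j\cup\{x\}$ is connected, $|N(Y)|\le2$ and $x\notin N(Y)$.
\end{lemma}
\begin{proof}
Among the triples of disjoint sets $V_j\subseteq V(F)\setminus\{x\}$ with $|V_j|\le h_j$ and $V_j\cup\{x\}$ connected, take one of largest total size. Call a vertex \emph{free} if it is neither $x$ nor in the triple. If none is free, we are done. Otherwise we may assume $|V_1|<h_1$. From now on we consider only triples with this $V_1$ and this total size.

For $j\in\{2,3\}$ and $z\in V_j$, let $R(z)$ be the vertex set of the component of $x$ in $F[V_j\cup\{x\}]-z$. A \emph{cascade} is a sequence $z_1,\dots,z_t$ in $V_2\cup V_3$ such that the sets
\[
L_0=V_1\cup\{x\},\qquad L_\ell=L_{\ell-1}\cup R(z_\ell)
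\]
satisfy $z_\ell\in N(L_{\ell-1})$ and $L_\ell\ne L_{\ell-1}$. Choose a triple and a cascade for which $(|L_1|,\dots,|L_t|)$ is lexicographically largest, a proper prefix counting as smaller.

We claim that, for any triple and any cascade of length $\ell$ whose sequence of sizes is a prefix of this one, no free vertex has a neighbour in $L_\ell$. For $\ell=0$, such a vertex could be added to $V_1$. Let $\ell\ge1$, let $z_\ell\in V_j$, and suppose that $y$ is such a vertex. By induction, $y$ has no neighbour in $L_{\ell-1}$, so it has one in $R(z_\ell)$. Choose $z\in V_j\setminus R(z_\ell)$ at maximum distance from $x$ in $F[V_j\cup\{x\}]$. Replacing $z$ by $y$ keeps $V_j\cup\{x\}$ connected.

If $e<\ell$ and $z_e\in V_j$, then $R(z_e)\cup\{z_e\}$ is connected and, by the definition of a cascade, avoids $z_\ell$. So it lies in $R(z_\ell)$ and avoids $z$. As $y$ has no neighbour in $R(z_e)$, the replacement leaves $R(z_e)$ unchanged. Thus $z_1,\dots,z_{\ell-1}$ is still a cascade, with the same sets $L_e$. If $z=z_\ell$, then $z$ is now a free vertex with a neighbour in $L_{\ell-1}$, contrary to the induction hypothesis. If $z\ne z_\ell$, then $z_1,\dots,z_\ell$ is still a cascade and $L_\ell$ has gained $y$, contrary to maximality. This proves the claim.

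Put $L=L_t$. By the claim, $N(L)\subseteq V_2\cup V_3$. For $j\in\{2,3\}$ the set $L\cap(V_j\cup\{x\})$ is connected. If $V_j\not\subseteq L$, some $z\in V_j\setminus L$ has a neighbour in this set. Any other vertex $z'\in N(L)\cap V_j$ would have $z\in R(z')$ and would extend the cascade. Hence $N(L)\cap V_j=\{z\}$. The sets $V_1$, $V_2\cap N[L]$, $V_3\cap N[L]$ and $Y=V(F)\setminus N[L]$ are therefore as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:small}]
The function $\ind(H,\cdot)$ is a rational linear combination of homomorphism counts from graphs with at most $m$ vertices, and these counts are multiplicative over components \cite[Section~5.2]{Lo}. Also, $\omega h+i$ is nondecreasing in $m$. So it suffices to evaluate, within the stated time,
\begin{equation}\label{eq:hom}
\sum_{\phi\colon F\to G}\ \prod_{a\in V(F)}g_a(\phi(a))
\end{equation}
for connected graphs $F$ on $m$ vertices. Here $\phi$ runs over the homomorphisms, and the $g_a$ are integer weights of $O(\log n)$ bits, which we allow for the sake of induction on $m$.

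Put $M=2h+i\le\omega h+i$. We can afford to list all homomorphisms from a connected graph with at most $M+1$ vertices. This settles $m\le3$. If $F$ has a cut vertex $z$, some component $Y$ of $F-z$ has at most $(m-1)/2\le M$ vertices. We list the homomorphisms from $F[Y\cup\{z\}]$, absorb their contribution into $g_z$, delete $Y$, and use induction. So assume that $m\ge4$ and that $F$ is $2$-connected.

Call a nonempty set $Y$ a \emph{side} if $|N(Y)|\le2$ and $Y^*=V(F)\setminus N[Y]$ is nonempty. Then $N(Y)$ consists of two vertices $z,z'$, and each component of $F-N(Y)$ is adjacent to both. So $Y^*$ is a side with the same neighbours, and $N[Y]$ is connected. The \emph{table} of $Y$ gives, for each pair of images of $z$ and $z'$, the sum of $\prod_{a\in Y}g_a(\phi(a))$ over the homomorphisms $\phi$ from $F[N[Y]]$ with these images. We compute it by listing, and store for each image of $z$ a sorted list of the nonzero entries. This takes time $O(nd^{|Y|+1}\log d)$, and a look-up takes time $O(\log d)$.

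If some side has $|Y|,|Y^*|\ge h$, then $|Y|,|Y^*|\le M-1$, and we obtain \eqref{eq:hom} by combining the two tables. So assume that for every side $Y$, either $Y$ or $Y^*$ is \emph{small}, meaning that it has fewer than $h$ vertices.

We claim that some vertex $x$ lies in no small side. If there are small sides, take a largest one, $Y$, and let $x\in N(Y)$. Suppose that $x$ lies in a small side $Y'$. If $N(Y')\cap Y=\emptyset$, then the connected set $Y\cup\{x\}$ lies in $Y'$, contrary to the choice of $Y$. Otherwise $U=Y\cup Y'$ has at most two neighbours and at most $2h-2$ vertices. Then $U$ is a side with $|U^*|>h$. So $U$ is small, which again contradicts the choice of $Y$.

Apply Lemma~\ref{lem:gyori} to this $x$, with $i$ of the $h_j$ equal to $h+1$ and the others equal to $h$. The resulting set $Y$ is empty, or it is a side with $x\in Y^*$. In the second case $Y$ is small, and we compute its table.

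For each image of $x$ and each $j$, list the at most $d^{h_j}$ homomorphisms from $F[V_j\cup\{x\}]$ with that image. Each weight, each edge condition and the table of $Y$ depends on at most two of these three partial homomorphisms. The corresponding part of \eqref{eq:hom} is therefore the trace of a product of three matrices indexed by the lists. Each matrix has at most $d^M$ entries, and the trace is obtained from $d^i$ products of $d^h\times d^h$ matrices. The time per image of $x$ is $O(d^{\omega h+i+\varepsilon})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Since $\omega/3\ge\max\{\gamma,1/2\}$, Theorem~\ref{thm:main}(i) covers $m\ge m_0$. For the finitely many smaller $m$ we use Proposition~\ref{pr:small}, noting that $\omega\ge2$ gives $\omega h+i\le\omega m/3$. For the last statement take $\theta=0.791$, and use $7<12^{0.791}$ and $\Delta+1\le2\Delta$.
\end{proof}

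\section{Concluding remarks}
The number $1/2$ enters only through the sets $A_i$ in Lemma~\ref{lem:structure}, and it corresponds to a familiar obstacle. A shortest cycle is induced, so the numbers of induced cycles of lengths up to $m$ decide whether $G$ has girth at most $m$. Breadth-first search from every vertex decides this in time $O(n\Delta^{\lceil m/2\rceil})$. Lowering the exponent in Theorem~\ref{thm:main}(i) below $1/2$, as in Question~\ref{q}, would beat this by a factor $\Delta^{\Omega(m)}$ while staying linear in $n$. We know of no such algorithm.

Our optimality statement concerns the exponent of $\Delta$ in bounds that hold for all $\Delta$. We make no claim that the factor $7^m$ is needed, or that our running time is best possible for any one fixed value of $\Delta$.

\begin{thebibliography}{99}\small
\bibitem{ADV} J.~Alman, R.~Duan, V.~Vassilevska Williams, Y.~Xu, Z.~Xu and R.~Zhou. More asymmetry yields faster matrix multiplication. In \emph{Proc.\ SODA}, 2025.
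\bibitem{Aw} B.~Awerbuch. Complexity of network synchronization. \emph{J.~ACM} 32 (1985).
\bibitem{BL} L.~Babai and E.~M. Luks. Canonical labeling of graphs. In \emph{Proc.\ STOC}, 1983.
\bibitem{BR} F.~Bencs and G.~Regts. Barvinok's interpolation method meets Weitz's correlation decay approach. arXiv:2507.03135, 2025.
\bibitem{BHKK} A.~Bj\"orklund, T.~Husfeldt, P.~Kaski and M.~Koivisto. Counting connected subgraphs with maximum-degree-aware sieving. In \emph{Proc.\ ISAAC}, 2018.
\bibitem{CF} P.~Cartier and D.~Foata. \emph{Probl\`emes combinatoires de commutation et r\'earrangements}. Lecture Notes in Math.\ 85, Springer, 1969.
\bibitem{Ch} J.~Chleb\'{\i}kov\'a. Approximating the maximally balanced connected partition problem in graphs. \emph{Inform.\ Process.\ Lett.} 60 (1996).
\bibitem{CDFGL} R.~Curticapean, H.~Dell, F.~Fomin, L.~A. Goldberg and J.~Lapinskas. A fixed-parameter perspective on \#BIS. \emph{Algorithmica} 81 (2019).
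\bibitem{Gy} E.~Gy\H{o}ri. On division of graphs to connected subgraphs. In \emph{Combinatorics (Keszthely, 1976)}, North-Holland, 1978.
\bibitem{HT} A.~Hoyer and R.~Thomas. The Gy\H{o}ri--Lov\'asz theorem. arXiv:1605.01474, 2016.
\bibitem{Lo77} L.~Lov\'asz. A homology theory for spanning trees of a graph. \emph{Acta Math.\ Acad.\ Sci.\ Hungar.} 30 (1977).
\bibitem{Lo} L.~Lov\'asz. \emph{Large Networks and Graph Limits}. American Mathematical Society, 2012.
\bibitem{Ma} R.~Mathon. A note on the graph isomorphism counting problem. \emph{Inform.\ Process.\ Lett.} 8 (1979).
\bibitem{NP} J.~Ne\v{s}et\v{r}il and S.~Poljak. On the complexity of the subgraph problem. \emph{Comment.\ Math.\ Univ.\ Carolin.} 26 (1985).
\bibitem{OAI} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.
\bibitem{PR17} V.~Patel and G.~Regts. Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials. \emph{SIAM J.\ Comput.} 46 (2017).
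\bibitem{PR} V.~Patel and G.~Regts. Computing the number of induced copies of a fixed graph in a bounded degree graph. \emph{Algorithmica} 81 (2019), 1844--1858. The bound \eqref{eq:PR} is quoted from arXiv:1707.05186.
\bibitem{Pe} O.~Penrose. Convergence of fugacity expansions for classical systems. In \emph{Statistical Mechanics: Foundations and Applications}, Benjamin, 1967.
\bibitem{ETH} A refutation of \#ETH via ring CSPs, and its algorithmic consequences. arXiv:2612.34699, 2026.
\bibitem{VZ} V.~Vassilevska Williams and O.~Zamir. The $k$-Clique hypothesis is dead, for good. Cited in A.~Jabal Ameli, N.~Mohrin and J.~Nederlof, Counting 6-cliques in $O(n^{5.97})$ time and $O(\log n)$ space, arXiv:2611.24750, 2026.
\bibitem{Vi} G.~X. Viennot. Heaps of pieces, I: Basic definitions and combinatorial lemmas. In \emph{Combinatoire \'enum\'erative}, Lecture Notes in Math.\ 1234, Springer, 1986.
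\bibitem{Wi} R.~Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. \emph{Theoret.\ Comput.\ Sci.} 348 (2005).
\end{thebibliography}

\end{document}
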